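# Hodge–Tate decompositions with rigid analytic coefficients: singular spaces and families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerth proved a Hodge–Tate decomposition for smooth proper rigid spaces with coefficients in admissible locally $p$-divisible groups. He also proved a degeneration theorem in families, for groups whose Lie algebra comes from the base. We extend the decomposition to all proper rigid spaces, at the level of complexes. In families we remove the condition on the Lie algebra, over bases with at most finite quotient singularities, and over all seminormal bases after $v$-sheafification. The main input is that every smooth proper family over a smooth affinoid lifts to $B_{\rm dR}^+/\xi^2$. Two counterexamples show that neither the condition on the base nor admissibility can be dropped.

## 1. Introduction

### 1.1. The Hodge–Tate decomposition

Let $C$ be a complete algebraically closed extension of $\mathbb Q_p$, and let $X$ be a smooth proper rigid space over $C$. For an admissible locally $p$-divisible group $\mathcal G\to X$ with Lie algebra $\mathfrak g$, Gerth [Ge24, Thms. 1.1, 3.37] constructed a decomposition

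$$H^n_v(X,\mathcal G)=H^n_{\text{ét}}(X,\mathcal G)\oplus\bigoplus_{j\ge1}H^{n-j}(X,\Omega^j_X\otimes\mathfrak g)(-j).\tag{1.1}$$

It depends on a lift of $X$ to $B_{\rm dR}^+/\xi^2$ and on an exponential $C\to1+\mathfrak m_C$. These groups (see §2.1) include $\mathbb G_m$, vector bundles and abelian schemes. The case $\mathcal G=\mathbb G_a$ is the decomposition of Faltings, Scholze and Bhatt–Morrow–Scholze, which Guo [Guo23] extended to singular spaces using the éh topology. For constant groups in degree one, see [HWZ23].

This article examines which hypotheses in Gerth's theorems are needed. Smoothness of $X$ is not.

**Theorem 1.1** (Theorem 3.9). *Let $X$ be any proper rigid space over $C$, and let $\mathcal G$ be an admissible locally $p$-divisible $X$-group. There is a decomposition of complexes, natural in $\mathcal G$,*

$$R\Gamma_v(X,\mathcal G)\simeq R\Gamma_{\text{éh}}(X,\mathcal G)\oplus\bigoplus_{j\ge1}R\Gamma_{\text{éh}}(X,\Omega^j\otimes\mathfrak g)(-j)[-j].$$

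*For smooth $X$, éh cohomology may be replaced by étale cohomology.*

Gerth splits the logarithm on each cohomology group, after representing that group by a rigid group. We split it on the whole complex, by transport along an étale path from $0$ to $1$ in the unit disc.

### 1.2. The geometric Hodge–Tate spectral sequence

Let $K$ be a perfectoid field over $\mathbb Q_p$, and let $\pi\colon X\to S$ be a smooth proper morphism of seminormal rigid spaces over $K$. For an affinoid perfectoid $Y$ over $S$, put $X_Y=X\times_SY$. Write $\mathbf H^n_\tau(\mathcal G)$ for the étale sheafification of $Y\mapsto H^n_\tau(X_Y,\mathcal G)$. Gerth's geometric Hodge–Tate spectral sequence is

$$\mathbf E_2^{ij}(\mathcal G)=\begin{cases}R^i\pi_{\text{Ét},*}(\widetilde\Omega^j_{X/S}\otimes\mathfrak g)&j>0\\ \mathbf H^i_{\text{ét}}(\mathcal G)&j=0\end{cases}\quad\Longrightarrow\quad\mathbf H_v^{i+j}(\mathcal G).\tag{1.2}$$

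He proves that it degenerates if $S=\operatorname{Spa}K$ or if $\mathfrak g$ is pulled back from $S$ [Ge24, Thm. 1.6]. The relative case rests on Heuer's theorem for $\mathbb G_a$ [Heu24a], where the $E_2$-terms are vector bundles and degeneration can be checked on fibres. For general $\mathfrak g$ the terms need not be locally free. We prove the following.

**Theorem 1.2** (Theorem 3.5). *Let $\mathcal G$ be any admissible locally $p$-divisible $X$-group.*

1. *If $S$ is smooth, or has finite quotient singularities, then (1.2) degenerates at $E_2$.*
2. *For arbitrary $S$, the $v$-sheafification of (1.2) degenerates at $E_2$.*
3. *The sequence (1.2) degenerates for all such $\mathcal G$ if and only if, for every affinoid perfectoid $Y$ over $S$, the space $X_Y$ lifts to $\mathbb B_{\rm dR}^+(Y)/\xi^2$ étale-locally on $Y$.*

Corollary 3.6 gives the corresponding form of (1.1) in families. It is a decomposition twisted by $R^n\pi_{\text{Ét},*}\mathcal G[p^\infty]$, of the kind found by Heuer for line bundles [Heu24b]. The main input for these results is a lifting theorem.

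**Theorem 1.3** (Theorem 3.1). *A smooth proper family over a smooth affinoid $S$ lifts over every flat $B_{\rm dR}^+/\xi^2$-lift of $S$.*

When $S$ is a point, this is a known consequence of the Conrad–Gabber spreading-out theorem [BMS18, §13], [Guo23, §7]. We reduce to an Artinian base and spread out the non-reduced total space.

### 1.3. Counterexamples

One would like degeneration to hold over every base and for every locally $p$-divisible group. Both statements are false.

**Theorem 1.4** (Theorems 4.1 and 4.3).

1. *There is a smooth projective family over a normal surface $S$, with a single simple elliptic singularity, such that (1.2) does not degenerate for the vector group $T_{X/S}$.*
2. *There are a smooth projective surface $X$ over $C$ and a separated, one-dimensional, locally $p$-divisible $X$-group $\mathcal G$ such that the two sides of (1.1), for $n=3$, are not isomorphic as abstract groups.*

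We do not classify the singularities of $S$ for which degeneration always holds, and our relative results concern smooth morphisms only.

### Notations and conventions

All group objects used as coefficients are commutative. Rigid spaces are adic spaces locally of finite type over $\operatorname{Spa}(K,\mathcal O_K)$ or $\operatorname{Spa}(C,\mathcal O_C)$. We write $\operatorname{Perf}_S$ for the category of affinoid perfectoid spaces over $S$, and $\nu$ for the projection from a $v$-site to the étale site.

We put $\widetilde\Omega^j=\Omega^j\{-j\}$, where $\{1\}$ is the Breuil–Kisin–Fargues twist. Over $C$ this is the Tate twist. We also put $\mathcal T=T_{X/S}\{1\}$, the dual of $\widetilde\Omega^1_{X/S}$. Finally, $\mathbb B=\mathbb B_{\rm dR}^+/\xi^2$, an extension of $\mathcal O$ by $\mathcal O\{1\}$.

## 2. Preliminaries

### 2.1. Locally $p$-divisible groups

We follow [Ge24, §2.4]. A smooth group $\mathcal G$ over a rigid space $X$ has an open subgroup $\widehat{\mathcal G}$ of topologically $p$-torsion points. It carries a logarithm $\widehat{\mathcal G}\to\mathfrak g$ with kernel $\Gamma:=\mathcal G[p^\infty]$. The group is *locally $p$-divisible* if the logarithm is étale and surjective. Then

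$$0\to\Gamma\to\widehat{\mathcal G}\xrightarrow{\log}\mathfrak g\to0\tag{2.1}$$

is exact for both the étale and the $v$-topology. The group is *admissible* if moreover $\Gamma$ is a filtered colimit of Zariski-constructible sheaves.

A *smoothoid* space is one that is locally smooth over a perfectoid space. Smooth rigid spaces and the spaces $X_Y$ above are examples. On such a space $R^j\nu_*\mathcal O=\wedge^j\widetilde\Omega^1$, and on $X_Y$ this is the pullback of $\widetilde\Omega^j_{X/S}$ [Ge24, §2.2].

**Proposition 2.1** ([Ge24, Prop. 3.3]). *Let $\mathcal G$ be locally $p$-divisible. On any smoothoid space over $X$ we have $R\nu_*\Gamma=\Gamma$ and $\nu_*\mathcal G=\mathcal G$. The maps $\mathcal G\leftarrow\widehat{\mathcal G}\to\mathfrak g$ induce isomorphisms*

$$R^j\nu_*\mathcal G\cong R^j\nu_*\widehat{\mathcal G}\cong\widetilde\Omega^j\otimes\mathfrak g\qquad(j\ge1).$$

The proof given there does not use admissibility.

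### 2.2. Base change

**Proposition 2.2.** *Let $\pi\colon X\to S$ be a proper morphism of rigid spaces.*

1. *If $\Gamma$ is ind-Zariski-constructible, so is $R^n\pi_{\text{ét},*}\Gamma$, and its formation commutes with base change to rigid spaces. If $\pi$ is smooth and $S$ is seminormal, it also commutes with base change to perfectoid spaces.*
2. *Let $\pi$ be smooth and let $\mathcal E$ be a vector bundle on $X$. Locally on $S$, there is a perfect complex $P$ over $A=\mathcal O(S)$ such that $R\Gamma(X_Y,\mathcal E)=P\otimes_A\mathcal O(Y)$ for all affinoid rigid or perfectoid $Y$ over $S$.*

Part (1) is due to Bhatt–Hansen [BH22], in the form [Ge24, Thm. 2.12, Cor. 3.21]. Part (2) is [Heu24a, Prop. 3.2].

### 2.3. Lifts and splittings

Let $\Lambda$ be an affinoid or perfectoid $K$-algebra. A *thickening* of $\Lambda$ is a flat Banach $\mathbb B(K)$-algebra $\widetilde\Lambda$ with $\widetilde\Lambda/\xi=\Lambda$. For a perfectoid $R$ we always use the thickening $\mathbb B(R)$.

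Let $Z$ be smooth over $\Lambda$. A *lift* of $Z$ is a flat deformation over $\widetilde\Lambda$, viewed as a sheaf of topological rings on $Z$. Étale charts lift uniquely along nilpotent thickenings. Hence lifts exist locally, are locally isomorphic, and have automorphism sheaf $T_{Z/\Lambda}\{1\}$. They form a gerbe, whose class

$$o(Z/\widetilde\Lambda)\in H^2(Z,T_{Z/\Lambda}\{1\})$$

is the obstruction to a global lift. This class is compatible with base change along maps of thickenings. Since vector bundles on affinoids are acyclic, we also have:

$(*)$ *A smooth affinoid algebra $A$ has a thickening $\widetilde A$. For any thickening $\widetilde\Lambda$ of $\Lambda$, every map $A\to\Lambda$ extends to a map $\widetilde A\to\widetilde\Lambda$.*

The next statement is the relative form of a known relation between lifts and splittings, see [Guo23, §7] and [SeN24]. The proof uses the Higgs–Tate torsor of [AGT16] and the antisymmetrization argument of [DI87].

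**Proposition 2.3.** *Let $X\to S$ be smooth, let $Y=\operatorname{Spa}(R,R^+)\in\operatorname{Perf}_S$, and put $Z=X_Y$.*

1. *$Z$ lifts to $\mathbb B(R)$ if and only if the identity section of $R^1\nu_*\mathcal T=\mathcal End(\widetilde\Omega^1)$ comes from $H^1_v(Z,\mathcal T)$.*
2. *For every vector bundle $\mathcal E$ on $Z$, a lift induces an isomorphism $\bigoplus_j\widetilde\Omega^j\otimes\mathcal E[-j]\simeq R\nu_*\mathcal E$ which is the identity on cohomology sheaves. It is natural in $\mathcal E$ and compatible with base change in $Y$.*

*Proof.* Let $\widetilde U$ be a lift of an open $U\subseteq Z$. Define a $v$-sheaf $\mathcal L_{\widetilde U}$ on $U$ as follows. Its sections over an affinoid perfectoid $\operatorname{Spa}(R',R'^+)\to U$ are the extensions of this map to a $\mathbb B(R')$-point of $\widetilde U$ over $\mathbb B(R)$. It is a $\mathcal T$-torsor.

Suppose that $\widetilde U$ is the lift of a toric chart with coordinates $T_k$. On the Kummer tower, $T_k\mapsto[T_k^\flat]$ is a section of $\mathcal L_{\widetilde U}$. The resulting cocycle sends the $k$-th generator of the Galois group to $([\epsilon]-1)T_k\partial/\partial T_k$. The identification $R^1\nu_*\mathcal O(1)=\Omega^1$ sends the Kummer class of $T_k$ to $dT_k/T_k$. So, with the appropriate sign convention for the action, the class of $\mathcal L_{\widetilde U}$ in $R^1\nu_*\mathcal T$ is the identity.

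Thus $\widetilde U\mapsto\mathcal L_{\widetilde U}$ is a morphism from the gerbe of lifts to the gerbe of $v$-torsors under $\mathcal T$ whose local class is the identity. It is an isomorphism on the bands, hence an equivalence. This proves (1).

A global lift therefore gives a map $s\colon\widetilde\Omega^1[-1]\to R\nu_*\mathcal O$ inducing the identity in degree one. Compose the antisymmetrization $\widetilde\Omega^j\to(\widetilde\Omega^1)^{\otimes j}$, divided by $j!$, with the $j$-fold cup product of $s$. This gives a map $\widetilde\Omega^j[-j]\to R\nu_*\mathcal O$ inducing the identity in degree $j$. Summing over $j$ and tensoring with $\mathcal E$ proves (2). ∎

## 3. Hodge–Tate spectral sequences

### 3.1. Lifting smooth proper families

**Theorem 3.1.** *Let $A$ be a smooth affinoid $K$-algebra with a thickening $\widetilde A$, and let $X\to\operatorname{Spa}A$ be smooth and proper. Then $X$ lifts to $\widetilde A$.*

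*Proof.* We must show that $o=o(X/\widetilde A)$ vanishes in the finite $A$-module $M=H^2(X,\mathcal T)$. Extension of the ground field is injective on $M$, so we may assume that $K=C$ is algebraically closed.

The module $M$ embeds in the product of its completions at the maximal ideals $\mathfrak m$ of $A$. By Proposition 2.2(2),

$$\widehat M_{\mathfrak m}=\varprojlim_nH^2(X_{A/\mathfrak m^n},\mathcal T).$$

Fix $\Lambda=A/\mathfrak m^n$ and a connected component $Z$ of $X_\Lambda$. It suffices to show that $o$ vanishes in $H^2(Z,\mathcal T)$.

Let $\widetilde\Lambda$ be any thickening of $\Lambda$. By $(*)$ there is a map $\widetilde A\to\widetilde\Lambda$ over $A\to\Lambda$, so the image of $o$ is $o(Z/\widetilde\Lambda)$. It is therefore enough to find *one* thickening of $\Lambda$ over which $Z$ lifts.

The closed fibre of $Z$ is smooth, proper and connected. By induction on the length, $\dim_CH^0(Z,\mathcal O)\le\dim_C\Lambda$. By flatness $\Lambda$ injects into $H^0(Z,\mathcal O)$. Hence

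$$H^0(Z,\mathcal O)=\Lambda.$$

Now regard $Z$ as a proper, possibly non-reduced, rigid space over $C$. By the Conrad–Gabber theorem [BMS18, Cor. 13.16], it is the fibre of a proper flat family $\mathcal Z\to\operatorname{Spa}A_0$ at a point $\eta\colon A_0\to C$. Here $A_0$ is an affinoid algebra over a discretely valued subfield $K_0\subset C$ with perfect residue field.

Replace $A_0$ by the domain $A_0/\ker\eta$. There is a nonzero $a\in A_0$ such that, where $a\ne0$, the base is smooth and all the modules $H^i(\mathcal Z,\mathcal O)$ are locally free. Since $\eta(a)\neq0$, we may pass to a rational neighbourhood of $\eta$ and assume that these properties hold everywhere. The cohomology of $\mathcal O_{\mathcal Z}$ then commutes with base change.

The field $K_0$ lifts canonically to $\mathbb B(C)$. As $A_0$ is smooth over $K_0$, the point $\eta$ lifts to a continuous map $A_0\to\mathbb B(C)$. Put

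$$\widetilde Z=\mathcal Z\times_{A_0}\mathbb B(C),\qquad\widetilde\Lambda=H^0(\mathcal Z,\mathcal O)\otimes_{A_0}\mathbb B(C).$$

Both are flat over $\mathbb B(C)$, and $\widetilde\Lambda/\xi=H^0(Z,\mathcal O)=\Lambda$. The natural map $\widetilde Z\to\operatorname{Spa}\widetilde\Lambda$ reduces modulo $\xi$ to $Z\to\operatorname{Spa}\Lambda$. It is flat by the fibre criterion, so it is the required lift. ∎

We say that $S$ has *finite quotient singularities* if it is étale-locally the quotient of a smooth affinoid by a finite group.

**Corollary 3.2.** *Let $X\to S$ be smooth and proper, and let $Y=\operatorname{Spa}(R,R^+)\in\operatorname{Perf}_S$.*

1. *If $S$ is a smooth affinoid, then $X_Y$ lifts to $\mathbb B(R)$.*
2. *If $S$ has finite quotient singularities, then $X_Y$ lifts étale-locally on $Y$.*
3. *For any reduced $S$, the space $X_Y$ lifts $v$-locally on $Y$.*

*Proof.* (1) Pull back the lift of Theorem 3.1 along a map $\widetilde A\to\mathbb B(R)$ provided by $(*)$.

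(2) We may assume that $S=S'/\Delta$, with $S'$ a smooth affinoid and $\Delta$ finite, and that Proposition 2.2(2) provides a complex $P$ for $\mathcal T$ on $S$. A finite algebra over a perfectoid ring has a perfectoidization [BS22, Thm. 10.11]. So the diamond $Y'=Y\times_SS'$ is an affinoid perfectoid $\operatorname{Spa}(R',R'^+)$.

The maps $Y'\to Y$ and $\Delta\times Y'\to Y'\times_YY'$ are $v$-covers. Hence $R=R'^\Delta$, and averaging gives an $R$-linear retraction $R'\to R$. It follows that

$$H^2(X_Y,\mathcal T)=H^2(P\otimes R)\longrightarrow H^2(P\otimes R')=H^2(X_{Y'},\mathcal T)$$

is injective. The obstruction class vanishes on the right by (1), applied over $S'$.

(3) A resolution of singularities $S'\to S$ [Tem12] is proper and surjective, hence a $v$-cover. Apply (1) over the affinoid opens of $S'$. ∎

### 3.2. Degeneration

In §§3.2–3.3, $\pi\colon X\to S$ is a smooth proper morphism of seminormal rigid spaces, and $\mathcal G$ is an admissible locally $p$-divisible $X$-group. We put $\mathbf L^n=R^n\pi_{\text{Ét},*}\Gamma$.

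The following lemma extends a connectedness argument used for vector bundles in [Ge24, Prop. 3.16] and [HX24]. No finiteness or representability is required.

**Lemma 3.3.** *Let $\mathcal N$ be any sheaf of $\mathcal O$-modules on $\operatorname{Perf}_{S,\text{ét}}$. Every homomorphism of abelian sheaves $\varphi\colon\mathcal N\to\mathbf L^n$ is zero.*

*Proof.* Let $s\in\mathcal N(Y)$. By Proposition 2.2(1), $\mathbf L^n$ is the pullback of an ind-Zariski-constructible sheaf on $S_{\text{ét}}$. So the vanishing of $\varphi(s)$ can be checked on geometric points, and we may assume that $Y=\operatorname{Spa}(C',C'^+)$ with $C'$ algebraically closed. Then $\mathbf L^n|_Y$ is constant.

The perfectoid disc $\operatorname{Spa}C'\langle t^{1/p^\infty}\rangle$ over $Y$ is connected, so the section $\varphi(ts)$ on it is constant. Its values at $t=0$ and $t=1$ are $0$ and $\varphi(s)$. ∎

Let $\mu$ be the projection from $X_v$ to the big étale site of smoothoid spaces over $X$. For a $v$-sheaf $\mathcal F$ and $0\le j\le\infty$, put

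$$\mathbf F_j^n(\mathcal F)=R^n\pi_{\text{Ét},*}(\tau_{\le j}R\mu_*\mathcal F).$$

Thus $\mathbf F^n_\infty=\mathbf H^n_v$. All differentials leaving position $(i,j)$ of (1.2) vanish if and only if the edge map $\mathbf F_j^{i+j}(\mathcal G)\to\mathbf E_2^{ij}(\mathcal G)$ is surjective.

**Proposition 3.4.**

1. *For all $n$ and $0\le j\le\infty$ there is an exact sequence*
$$0\to\mathbf L^n\to\mathbf F^n_j(\widehat{\mathcal G})\xrightarrow{\log}\mathbf F^n_j(\mathfrak g)\to0.$$
2. *If (1.2) degenerates for $\mathfrak g$, then it degenerates for $\mathcal G$. The same holds for the $v$-sheafified spectral sequences.*

*Proof.* By (2.1) and Proposition 2.1, there is an exact triangle

$$\Gamma\to\tau_{\le j}R\mu_*\widehat{\mathcal G}\to\tau_{\le j}R\mu_*\mathfrak g.$$

The boundary maps $\mathbf F_j^n(\mathfrak g)\to\mathbf L^{n+1}$ have $\mathcal O$-modules as their sources. They vanish by Lemma 3.3, which proves (1).

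For $j\ge1$, the groups $\mathcal G$, $\widehat{\mathcal G}$ and $\mathfrak g$ have the same terms $\mathbf E_2^{ij}$. If the edge map for $\mathfrak g$ is surjective, then so is the one for $\widehat{\mathcal G}$, by (1). The latter factors through the edge map for $\mathcal G$, which is therefore surjective too. Since $v$-sheafification is exact, the same argument applies after it. ∎

**Theorem 3.5.** *The $v$-sheafification of (1.2) degenerates at $E_2$ for every admissible locally $p$-divisible $\mathcal G$. Moreover, the following conditions are equivalent, and they hold if $S$ has finite quotient singularities.*

* *(a) The sequence (1.2) degenerates at $E_2$ for every admissible locally $p$-divisible $\mathcal G$.*
* *(b) The differential $\mathbf d_2^{01}$ vanishes for the vector group $\mathcal T$.*
* *(c) For every $Y\in\operatorname{Perf}_S$, the space $X_Y$ lifts étale-locally on $Y$.*

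*Proof.* If $X_Y$ lifts, Proposition 2.3(2) shows that the edge maps for $\mathfrak g$ are surjective over $Y$. So Corollary 3.2(3) and Proposition 3.4(2) give the first assertion. The same argument gives (c)⇒(a).

The implication (a)⇒(b) is clear. If (b) holds, the identity section of $\mathbf E_2^{01}(\mathcal T)$ comes, étale-locally on $Y$, from $H^1_v(X_Y,\mathcal T)$. Then (c) follows from Proposition 2.3(1). Finally, (c) holds for finite quotient singularities by Corollary 3.2(2). ∎

### 3.3. The decomposition in families

Put $\mathbf A^n=\bigoplus_{j\ge1}R^{n-j}\pi_{\text{Ét},*}(\widetilde\Omega^j_{X/S}\otimes\mathfrak g)$. By Corollary 3.2(1), the next result applies to every $Y$ when $S$ is a smooth affinoid.

**Corollary 3.6.** *A lift of $X_Y$ determines an extension $0\to\mathbf L^n\to\mathbf P^n\to\mathbf A^n\to0$ of sheaves on $\operatorname{Perf}_{Y,\text{ét}}$, together with an isomorphism*

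$$\mathbf H^n_v(\mathcal G)\cong\big(\mathbf H^n_{\text{ét}}(\mathcal G)\oplus\mathbf P^n\big)/\mathbf L^n.$$

*Here $\mathbf L^n$ is embedded antidiagonally. Both the extension and the isomorphism are natural in $\mathcal G$.*

*Proof.* Proposition 2.3(2) gives a map $\mathbf A^n\to\mathbf H_v^n(\mathfrak g)$. Together with Proposition 2.1, it identifies

$$\mathbf A^n\cong R^n\pi_{\text{Ét},*}(\tau_{\ge1}R\mu_*\mathfrak g)\cong R^n\pi_{\text{Ét},*}(\tau_{\ge1}R\mu_*\mathcal G).$$

Let $\mathbf P^n$ be the preimage of $\mathbf A^n$ in $\mathbf H^n_v(\widehat{\mathcal G})$. By Proposition 3.4(1), it is an extension of $\mathbf A^n$ by $\mathbf L^n$.

The composite $\mathbf P^n\to\mathbf H^n_v(\mathcal G)\to\mathbf A^n$ is surjective for all $n$. So the long exact sequence for $\mathcal G\to R\mu_*\mathcal G\to\tau_{\ge1}R\mu_*\mathcal G$ breaks up into short exact sequences

$$0\to\mathbf H^n_{\text{ét}}(\mathcal G)\to\mathbf H^n_v(\mathcal G)\to\mathbf A^n\to0.$$

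The extension $\mathbf P^n$ maps to this one, inducing the identity on $\mathbf A^n$. Hence this one is the pushout of $\mathbf P^n$ along $\mathbf L^n\to\mathbf H^n_{\text{ét}}(\mathcal G)$. ∎

### 3.4. The decomposition for proper rigid spaces

We now work over $C$. Let $\mathbb D=\operatorname{Spa}C\langle t\rangle$, and let $I\to\mathbb D$ be the universal pro-finite-étale cover. A *path* $\gamma$ is a pair of points $i_0,i_1\in I(C)$ above $t=0$ and $t=1$.

**Proposition 3.7.** *Let $X$ be proper over $C$ and let $\mathcal G$ be admissible locally $p$-divisible. A path $\gamma$ determines a section*

$$\operatorname{Exp}_\gamma\colon R\Gamma_v(X,\mathfrak g)\to R\Gamma_v(X,\widehat{\mathcal G})$$

*of the logarithm, natural in the pair $(X,\mathcal G)$.*

*Proof.* Connected affinoids over $C$ are $K(\pi,1)$ for $p$-torsion coefficients [Sch13, Thm. 4.9]. Hence $R\Gamma(I,M)=M$ for every $p$-power torsion abelian group $M$.

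For each finite étale cover $D'\to\mathbb D$, the higher direct images of $\Gamma$ along $X\times D'\to D'$ are the constant sheaves $H^n(X,\Gamma)$, by Proposition 2.2(1). Passing to the limit [Sch17, §14] shows that $R\Gamma_v(X,\Gamma)\to R\Gamma_v(X\times I,\Gamma)$ is an isomorphism.

For a $v$-sheaf $\mathcal F$ on $X$, put

$$\Phi(\mathcal F)=\operatorname{fib}\big(i_0^*\colon R\Gamma_v(X\times I,\mathcal F)\to R\Gamma_v(X,\mathcal F)\big).$$

We have shown that $\Phi(\Gamma)=0$. By (2.1), $\log\colon\Phi(\widehat{\mathcal G})\to\Phi(\mathfrak g)$ is an isomorphism. Since $t$ vanishes at $i_0$, pullback followed by multiplication by $t$ defines a map $R\Gamma_v(X,\mathfrak g)\to\Phi(\mathfrak g)$. Let $\operatorname{Exp}_\gamma$ be the composite

$$R\Gamma_v(X,\mathfrak g)\xrightarrow{\ t\ }\Phi(\mathfrak g)\xrightarrow{\log^{-1}}\Phi(\widehat{\mathcal G})\xrightarrow{\ i_1^*\ }R\Gamma_v(X,\widehat{\mathcal G}).$$

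Each map is natural, and $\log\circ\operatorname{Exp}_\gamma=i_1^*\circ t=\operatorname{id}$. ∎

On cohomology groups, a path carries exactly the information of an exponential.

**Lemma 3.8.** *For $X=\operatorname{Spa}C$ and $\mathcal G=\mathbb G_m$, the map $\operatorname{Exp}_\gamma$ is an exponential for $C$, and every exponential arises in this way. For general $(X,\mathcal G)$, the maps $H^n(\operatorname{Exp}_\gamma)$ depend only on this exponential.*

*Proof.* For $\lambda\in C$, let $L_\lambda$ be the $\mu_{p^\infty}$-torsor $\{\log u=\lambda t\}$ on $\mathbb D$. Then $\operatorname{Exp}_\gamma(\lambda)$ is the transport along $\gamma$ of its point $u=1$ above $t=0$. The torsor $L_\lambda$ is trivial if and only if $\exp(\lambda t)\in C\langle t\rangle$. This happens exactly when $\lambda$ lies in the disc of convergence $\mathfrak a$ of $\exp$. So $\operatorname{Exp}_\gamma$ extends $\exp$, and

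$$C/\mathfrak a\hookrightarrow\operatorname{Hom}_{\rm cts}(\pi_1(\mathbb D),\mu_{p^\infty}).$$

By Pontryagin duality, the monodromy map $\pi_1(\mathbb D)\to\operatorname{Hom}(C/\mathfrak a,\mu_{p^\infty})$ is surjective. The exponentials form a torsor under its target, so all of them occur.

Now let $v\in H^n_v(X,\mathfrak g)$ and $M=H^n(X,\Gamma)$. Sheafify the cohomology of (2.1) on $X\times T$, for varying smooth rigid spaces $T$. The boundary maps vanish as in Lemma 3.3. Pulling back along $t\mapsto tv$ then gives an extension $H$ of $\mathbb G_a$ by $M$. By construction, $\operatorname{Exp}_\gamma(v)$ is the transport of $0$ along $\gamma$ in the $M$-torsor $H|_{\mathbb D}$.

By Fargues' classification [Far19, Thm. 0.1], every extension of $\mathbb G_a$ by $\mu_{p^\infty}$ is the pullback of the logarithm along a scalar. So the pushout of $H|_{\mathbb D}$ along any character $M\to\mu_{p^\infty}$ is some $L_\lambda$. Characters separate the points of $M$. Hence a loop acting trivially on all $L_\lambda$ acts trivially on $H|_{\mathbb D}$. ∎

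Let $X_v\xrightarrow{\alpha}X_{\text{éh}}\xrightarrow{\rho}X_{\text{ét}}$ be the natural projections. We recall Guo's results [Guo23, §§1.1–1.2].

* Every rigid space is éh-locally smooth.
* The complex $\underline\Omega^j=R\rho_*\Omega^j_{\text{éh}}$ is bounded with coherent cohomology. It vanishes for $j>\dim X$, and equals $\Omega_X^j$ for smooth $X$.
* The filtration $F_j=R\rho_*\tau_{\le j}R\alpha_*\mathcal O$ of $R\nu_*\mathcal O$ has graded pieces $G_j=\underline\Omega^j(-j)[-j]$.
* If $X$ is proper, then $R\nu_*\mathcal O\simeq\bigoplus_jG_j$ in $D(\mathcal O_X)$.

For proper $X$ the filtration itself splits. Indeed, the groups $\operatorname{Ext}^n(G_k,G_j)$ are finite-dimensional. Counting dimensions shows that the spectral sequence of the filtration computing $\operatorname{Ext}^*(G_k,R\nu_*\mathcal O)$ degenerates. So the identity of $G_k$ lifts to a map $G_k\to F_k$. For smooth $X$, a lift of $X$ provides such a splitting by Proposition 2.3.

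**Theorem 3.9.** *Let $X$ be a proper rigid space over $C$. A path and a splitting of the filtration $F_\bullet$ induce a decomposition*

$$R\Gamma_v(X,\mathcal G)\simeq R\Gamma_{\text{éh}}(X,\mathcal G)\oplus\bigoplus_{j\ge1}R\Gamma_{\text{éh}}(X,\Omega^j\otimes\mathfrak g)(-j)[-j],$$

*natural in the admissible locally $p$-divisible group $\mathcal G$. On cohomology groups it depends on the path only through its exponential. If $X$ is smooth, then $R\Gamma_{\text{éh}}(X,\mathcal G)=R\Gamma_{\text{ét}}(X,\mathcal G)$.*

*Proof.* The sheaves $R^j\alpha_*$ can be computed on smooth spaces. By Proposition 2.1, $\alpha_*\mathcal G$ is the éh-sheafification of $\mathcal G$, and

$$\tau_{\ge1}R\alpha_*\mathcal G\xleftarrow{\sim}\tau_{\ge1}R\alpha_*\widehat{\mathcal G}\xrightarrow{\sim}\tau_{\ge1}R\alpha_*\mathfrak g.$$

We obtain a fibre sequence

$$R\Gamma_{\text{éh}}(X,\mathcal G)\to R\Gamma_v(X,\mathcal G)\to Q:=R\Gamma_{\text{éh}}(X,\tau_{\ge1}R\alpha_*\mathfrak g).\tag{3.1}$$

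Put $N=\bigoplus_{j\ge1}R\Gamma(X,G_j\otimes\mathfrak g)$. Tensoring the splitting of $F_\bullet$ with $\mathfrak g$ gives a map $N\to R\Gamma_v(X,\mathfrak g)$ whose composite to $Q$ is an isomorphism. Therefore

$$N\to R\Gamma_v(X,\mathfrak g)\xrightarrow{\operatorname{Exp}_\gamma}R\Gamma_v(X,\widehat{\mathcal G})\to R\Gamma_v(X,\mathcal G)$$

splits (3.1), naturally in $\mathcal G$. The dependence on the path follows from Lemma 3.8.

For smooth $X$, compare (3.1) with its étale analogue. The middle terms are equal, and the third terms agree because $\underline\Omega^j=\Omega_X^j$. So the first terms agree as well. ∎

## 4. Counterexamples

We work over $C$ and trivialize the Tate twist.

### 4.1. A singular base

Let $V\subset\mathbb A^3$ be the cone $x^3+y^3+z^3=0$ over the Fermat cubic $E\subset\mathbb P^2$.

**Theorem 4.1.** *There are an affinoid neighbourhood $S$ of the vertex in $V_C^{\rm an}$ and a smooth projective family of surfaces $X\to S$ such that $\mathbf d_2^{01}\ne0$ for the vector group $T_{X/S}$.*

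Choose $\varpi\in C^\times$ together with a compatible system of $p$-power roots. Let $Y_\varpi=\operatorname{Spa}(R_\varpi,R_\varpi^+)$ be the locus $x^3+y^3+z^3=0$ in

$$\operatorname{Spa}C\langle(x/\varpi)^{1/p^\infty},(y/\varpi)^{1/p^\infty},(z/\varpi)^{1/p^\infty}\rangle.$$

It is affinoid perfectoid [Sch15, §II.2].

**Lemma 4.2.** *The point $(x,y,z)\in V(R_\varpi)$ does not lift to $V(\mathbb B(R_\varpi))$.*

*Proof.* Let $\mathcal L$ be the torsor on $E_v$ attached in Proposition 2.3 to the lift $E_{\mathbb B(C)}$. Its sections are the lifts of points of $E$ to $\mathbb B$-valued points. Its local class is the identity and $T_E$ is trivial, so it defines a nonzero class in $H^1_v(E,\mathcal O)$.

Let $Y^\circ\subset Y_\varpi$ be the open subset where $\max(|x|,|y|,|z|)=|\varpi|$. It maps to $E$. A lift $(\tilde x,\tilde y,\tilde z)$ would give a section $(\tilde x:\tilde y:\tilde z)$ of $\mathcal L$ over $Y^\circ$. So it suffices to prove that $H^1_v(E,\mathcal O)\to H^1_v(Y^\circ,\mathcal O)$ is injective.

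Let $E_n$ be the Fermat curve of degree $3p^n$, and let $E_\infty=\varprojlim E_n$, the transition maps raising coordinates to the $p$-th power. The map $Y^\circ\to E$ factors through

$$q\colon Y^\circ\to E_\infty,\qquad q=(x^{1/p^n}:y^{1/p^n}:z^{1/p^n})_n.$$

Over the open set where $|x|$ is maximal, $q$ is the projection from the product with $\operatorname{Spa}C\langle u^{\pm1/p^\infty}\rangle$, where $u=x/\varpi$. The same holds for $y$ and $z$. On overlaps, the coordinates $u^{1/p^n}$ are rescaled by units coming from $E_\infty$. Taking the constant term therefore defines a retraction $q_*\mathcal O\to\mathcal O$. Hence $H^1_v(E_\infty,\mathcal O)\to H^1_v(Y^\circ,\mathcal O)$ is injective.

The Galois group $\mu_{p^n}^3/\mu_{p^n}$ of $E_n\to E$ is generated by the inertia groups at $x=0$ and $y=0$. So this cover has no nontrivial étale subcover, and $H^1(E,\mathbb Z/p^k)\to H^1(E_n,\mathbb Z/p^k)$ is injective for all $k$. By the primitive comparison theorem [Sch13, Thm. 5.1] and passage to the limit,

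$$H^1(E,\mathbb Z_p)\otimes\mathcal O_C/p^k\longrightarrow H^1_v(E_\infty,\mathcal O^+/p^k)$$

is almost injective for all $k$.

Suppose that a class in $H^1_v(E,\mathcal O)=H^1(E,\mathbb Z_p)\otimes C$ dies on $E_\infty$. Since $E_\infty$ is quasi-compact and quasi-separated, some $p$-power multiple of it is integral and dies in $H^1_v(E_\infty,\mathcal O^+)$. This multiple is almost zero modulo every $p^k$, so it is zero. ∎

*Proof of Theorem 4.1.* By Vakil's theorem [Vak06, Thm. 1.1], every singularity of finite type over $\mathbb Z$ occurs, up to smooth morphisms, on the moduli stack $\mathcal M$ of smooth surfaces with very ample canonical bundle. So there is an affine scheme $W$ of finite type over $\mathbb Q$ with smooth maps

$$V_{\mathbb Q}\leftarrow W\to\mathcal M_{\mathbb Q},$$

the first of which has the vertex in its image.

The map $W_C^{\rm an}\to V_C^{\rm an}$ has a section over an affinoid neighbourhood $S$ of the vertex. This $S$ is normal. Let $\mathcal X\to\operatorname{Spec}\mathcal O(S)$ be the pullback of the universal surface, and let $X$ be its analytification. Shrink $S$ so that Proposition 2.2(2) applies to $\mathcal T$.

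Suppose that $\mathbf d_2^{01}=0$. By Theorem 3.5, $X_{Y_\varpi}$ lifts étale-locally on $Y_\varpi$, for small $\varpi$. The limit of the $Y_\varpi$ as $\varpi\to0$ is the point $\operatorname{Spa}C$ above the vertex. So every étale cover has a section over a smaller $Y_\varpi$. Hence $X_{Y_\varpi}$ lifts for some $\varpi$. Put $R=R_\varpi$.

By GAGA over an affinoid base [Köp74] and Proposition 2.2(2), the map $H^2(\mathcal X_R,\mathcal T)\to H^2(X_{Y_\varpi},\mathcal T)$ is an isomorphism. Algebraic local lifts analytify to analytic ones, so this map sends the algebraic obstruction class to the analytic one. Thus the scheme $\mathcal X_R$ lifts to $\mathbb B(R)$.

Since $W\to\mathcal M_{\mathbb Q}$ is smooth, the point $\operatorname{Spec}R\to W$ then lifts to $\operatorname{Spec}\mathbb B(R)\to W$. Its image in $V$ contradicts Lemma 4.2. ∎

In this example the spectral sequence degenerates on every geometric fibre, and also after $v$-sheafification.

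### 4.2. A non-admissible group

**Theorem 4.3.** *There are a smooth projective surface $X$ over $C$ and a separated locally $p$-divisible $X$-group $\mathcal G$ of dimension one with the following properties:*

* *$H^3_{\text{ét}}(X,\mathcal G)$ is torsion;*
* *$H^3_v(X,\mathcal G)/\mathrm{torsion}$ is not $p$-divisible.*

*In particular, the two sides of (1.1) are not isomorphic for $n=3$, and the Hodge–Tate spectral sequence of $\mathcal G$ does not degenerate.*

*Proof.* **Step 1: an analytic $p$-divisible group.** Take a connected Shimura curve for an indefinite quaternion division algebra over $\mathbb Q$ that is split at $p$, at a sufficiently small level prime to $p$. It has a smooth projective model over $\mathcal O_C$ whose special fibre contains ordinary points [Buz97]. The $p$-divisible group of the universal abelian surface is $H\times H$, where $H$ has dimension one and height two. The line bundle $\omega=\omega_{H^\vee}$ has positive degree.

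Let $\mathcal H$ be the adic generic fibre of $H$, with Lie algebra $\mathfrak h$. Tate's pairing identifies $\mathcal H$ with the fibre product of $\mathfrak h$ and $T_pH\otimes\widehat{\mathbb G}_m$ over $T_pH\otimes\mathcal O$, see [Far19] and [Ge26, §1.1]. The Hodge–Tate sequence of $H$ therefore gives an exact sequence of $v$-sheaves, functorial in $H$,

$$0\to\mathcal H\to T_pH\otimes_{\mathbb Z_p}\widehat{\mathbb G}_m\to\omega\to0.\tag{4.1}$$

Over the residue disc $U$ of an ordinary point, $H$ is an extension of $\mathbb Q_p/\mathbb Z_p$ by $\mu_{p^\infty}$. The projection to $\mathbb Q_p/\mathbb Z_p$ gives a morphism, over $U$, from (4.1) to

$$0\to\mu_{p^\infty}\to\widehat{\mathbb G}_m\xrightarrow{\log}\mathcal O\to0.$$

On the right it is an isomorphism $\omega|_U\cong\mathcal O$. On the left it is a map $\varphi\colon\mathcal H|_U\to\mu_{p^\infty}$ with kernel $\widehat{\mathbb G}_m$.

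Some power $\omega^m$ has two independent sections. Extracting their $m$-th roots gives a smooth connected finite cover $X_0$ of the curve on which $\omega$ has two independent sections. Pull back all the data above to $X_0$. Choose a closed disc $D$ whose closure $\overline D$ lies in $U$. Then some $f\in H^0(X_0,\omega)$ restricts to a nonconstant function on $D$.

**Step 2: the group.** Put

$$\mathcal G=\mathcal H|_{X_0\setminus\overline D}\ \cup\ \ker\varphi\ \subset\ \mathcal H.$$

This is an open subgroup of $\mathcal H$, so it is smooth and separated, with $\mathfrak g=\mathfrak h$. Both open pieces are topologically $p$-torsion and have étale surjective logarithm. Hence $\mathcal G=\widehat{\mathcal G}$ is locally $p$-divisible. Let $X=X_0\times\mathbb P^1$, and pull back $\mathcal G$ and $\mathcal H$ to $X$.

**Step 3: the logarithm is not surjective on $H^3_v(X,\mathcal G)$.** Let $h$ generate $H^2(\mathbb P^1,\mathbb Z_p)$. Restriction to $D\times\mathbb P^1$, the map $\varphi$ and the projective bundle formula define a homomorphism

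$$r\colon H^3_v(X,\mathcal H)\to H^3(D\times\mathbb P^1,\mu_{p^\infty})\to H^1(D,\mu_{p^\infty}),$$

where the last map sends $a\cup h$ to $a$. As $\varphi$ vanishes on $\mathcal G|_D$, the map $r$ kills the image of $H^3_v(X,\mathcal G)$.

Suppose that $\log\colon H^3_v(X,\mathcal G)\to H^3_v(X,\mathfrak g)$ is surjective. Then $H^3_v(X,\mathcal H)$ is generated by the images of $H^3_v(X,\mathcal G)$ and $H^3(X,\mathcal H[p^\infty])$. So $\operatorname{im}r$ is a quotient of $H^3(X,\mathcal H[p^\infty])$. This $p$-power torsion group has finite $p$-torsion, because $H^3(X,\mathcal H[p])$ is finite. Hence $\operatorname{im}r$ is Artinian.

Let $\partial\colon H^0(X_0,\omega)\to H^1_v(X_0,\mathcal H)$ be the boundary map of (4.1). For $\lambda\in C$, the element $r(\partial(\lambda f)\cup h)$ is the class of the torsor $\{\log u=\lambda f\}$ on $D$. If this class vanishes, then $\lambda f'=u'/u$ for some $u\in1+\mathcal O(D)^{\circ\circ}$, where we differentiate with respect to a coordinate identifying $D$ with the unit disc. It follows that $|\lambda|\,\|f'\|\le1$.

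Since $f'\ne0$, the kernel of $\lambda\mapsto r(\partial(\lambda f)\cup h)$ is bounded. So $\operatorname{im}r$ has a subquotient $C/p^{-N}\mathcal O_C$ for some $N$. This group is not Artinian, because $\mathcal O_C/p$ is infinite. This is a contradiction.

**Step 4: conclusion.** The groups $H^n(X,\Gamma)$ are $p$-power torsion, since $X$ is quasi-compact and quasi-separated. By (2.1), $H^3_v(X,\mathcal G)/\mathrm{torsion}$ is a subgroup of the vector space $H^3_v(X,\mathfrak g)$, and the quotient is $p$-power torsion. By Step 3 it is a proper subgroup, so it is not $p$-divisible.

On the other hand, $H^3_{\text{ét}}(X,\mathfrak g)=0$ because $X$ is a surface. So $H^3_{\text{ét}}(X,\mathcal G)$ is torsion. Either an isomorphism as in (1.1) or degeneration of the spectral sequence would then make $H^3_v(X,\mathcal G)/\mathrm{torsion}$ a $\mathbb Q$-vector space. ∎

**Remark 4.4.** After inverting $p$, the decomposition (1.1) holds for *every* smooth group $\mathcal G$ over a smooth proper $X$, and no exponential for $C$ is needed. Indeed, the exponential series embeds an open $\mathcal O^+$-lattice $\mathfrak g^\circ\subset\mathfrak g$ as an open subgroup of $\mathcal G$ [Ge24, Lemma 2.26]. The quotients $\mathcal G/\mathfrak g^\circ$ and $\mathfrak g/\mathfrak g^\circ$ have no higher direct images under $\nu$ [Ge24, Props. 3.11, 3.12]. So the étale analogue of (3.1) still exists. In the proof of Theorem 3.9, one then replaces $\operatorname{Exp}_\gamma$ by the map

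$$R\Gamma_v(X,\mathfrak g)=R\Gamma_v(X,\mathfrak g^\circ)[1/p]\to R\Gamma_v(X,\mathcal G)[1/p].$$
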